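\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\def\g{\mathfrak g}\def\fk{\mathfrak k}\def\fn{\mathfrak n}\def\fb{\mathfrak b}
\def\fp{\mathfrak p}\def\fq{\mathfrak q}\def\su{\mathfrak u}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\I{\mathbb I}
\def\U{\mathrm U}\def\Ui{\mathrm U^\imath}\def\X{\mathcal X}
\def\bB{\mathbb B}\def\bU{\mathbb U}\def\bT{\mathbb T}\def\bV{\mathbb V}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cH{\mathcal H}\def\cK{\mathcal K}
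\def\cM{\mathcal M}\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cV{\mathcal V}\def\cY{\mathcal Y}
\def\hR{\widehat R}\def\hG{\widehat G}\def\sP{\mathsf P}\def\rI{\mathrm I}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\het}{ht}\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Simple modules of iquantum groups at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ui_v$ be the De Concini-Kac form of the iquantum group of a symmetric pair $(\g,\fk)$ at a root of unity $v$ of very good odd order $\ell$. A character $x$ of its Frobenius center determines an automorphism of $\g$, with Jordan decomposition $s\circ\Ad u$. We prove that the fibre algebra of $\Ui_v$ at $x$ is Morita equivalent to the fibre algebra, at the unipotent element $u$, of the quantum group of $L=G^s$. The equivalence multiplies all dimensions by $\ell^{(\dim\fk-\dim L)/2}$. This holds for every Satake diagram and every $x$, so the simple $\Ui_v$-modules and their dimensions are determined by those of quantum groups.

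When $\fk$ has the same rank as $\g$, we show under a weaker assumption on $\ell$ that a matrix algebra over each fibre algebra of $\Ui_v$ is a fibre algebra of $\U_v$. The proofs use the universal $K$-matrix and a category $\cO$ twisted by a diagram automorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Let $\g$ be a complex semisimple Lie algebra, $G$ the associated simply connected group, and $\theta$ an involution of $\g$ with fixed subalgebra $\fk$. The quantum symmetric pair of Letzter \cite{Le02} consists of the quantum group $\U$ and a coideal subalgebra $\Ui$, the \emph{iquantum group}. The algebra $\Ui$ deforms the enveloping algebra of $\fk$. In general it has no natural triangular decomposition, and this is the main obstacle to describing its simple modules.

Let $v$ be a primitive root of unity of odd order $\ell$. De Concini, Kac and Procesi \cite{DCK90,DCKP92} sorted the simple $\U_v$-modules by the conjugacy classes of $G$. Song and Zhang \cite{SZ26} developed the corresponding theory for $\Ui_v$. They found a Frobenius center with spectrum a Poisson homogeneous space $\X$, together with a map $\varphi:\X\to G$. Every simple $\Ui_v$-module is a module over one of the \emph{fibre algebras} $\Ui_{v,x}$, $x\in\X$. These have dimension $\ell^{\dim\fk}$ and depend only on the $\theta$-twisted conjugacy class of $\varphi(x)$.

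For twisted classes of maximal dimension, \cite{SZ26} determines the dimension of the simple modules. For the other classes it gives an upper bound and conjectures a divisibility. Families of modules had been constructed earlier for the pair $(\mathfrak{sl}_n,\mathfrak{so}_n)$; see \cite{IK00,We20}.

In this paper we identify all the algebras $\Ui_{v,x}$.

\subsection{The main theorem}
Throughout, $\ell>1$ is odd, prime to the root lengths of $\g$, and prime to the index $|P/Q|$ of the root lattice in the weight lattice. We call $\ell$ \emph{very good} if it is also prime to the bad primes of $\g$. This is an extra condition only in types $F_4$, $E_7$ and $E_8$.

To $x\in\X$ we attach the automorphism
\[
\sigma_x=\theta\circ\Ad\varphi(x)
\]
of $\g$. Twisted conjugation of $\varphi(x)$ amounts to conjugation of $\sigma_x$. Write $\sigma_x=s\circ\Ad u$ for the Jordan decomposition. Then $L=G^s$ is a connected reductive group of the same rank as $\fk$, and $u\in L$ is unipotent. Let $\U_v(L)_u$ be the fibre algebra at $u$ of the De Concini-Kac quantum group of $L$; see Section~\ref{sec:cent}.

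\begin{thmintro}[Theorem \ref{thm:main}]\label{thm:A}
Let $\ell$ be very good. For any Satake diagram and any $x\in\X$, set $d=(\dim\fk-\dim L)/2\in\Z$. Then
\[
\Ui_{v,x}\cong\Mat_{\ell^{d}}\big(\U_v(L)_u\big)\quad\text{if }d\ge0,\qquad
\U_v(L)_u\cong\Mat_{\ell^{-d}}\big(\Ui_{v,x}\big)\quad\text{if }d\le0 .
\]
In particular, there is a bijection $V\leftrightarrow V'$ between simple $\Ui_{v,x}$-modules and simple $\U_v(L)_u$-modules, with $\dim V=\ell^d\dim V'$.
\end{thmintro}

The two algebras therefore have the same blocks, Cartan matrices and $\Ext$ groups. Results on unipotent fibres of quantum groups now apply to iquantum groups. An example is Lusztig's multiplicity formula for non-restricted modules, proved by Tanisaki \cite{Ta21} for suitable prime powers $\ell$. When $\theta$ is trivial and $L$ is a Levi subgroup, Theorem~\ref{thm:A} is the reduction theorem of De Concini and Kac \cite{DCK92}.

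\subsection{Comparison of symmetric pairs}
The first step of the proof does not require $\ell$ to be very good. It shows that, up to Morita equivalence, $\Ui_{v,x}$ remembers the automorphism $\sigma_x$ but not the Satake diagram. Let $\varphi_0:G^*\to G$ be the map $\varphi$ of the trivial involution.

\begin{thmintro}[Theorem \ref{thm:comp}]\label{thm:B}
Let $x$ and $x'$ be Frobenius characters of the iquantum groups of two Satake diagrams of $\g$. If $\sigma_x$ and $\sigma_{x'}$ are conjugate under $G$, then the two fibre algebras are Morita equivalent. If $\rank\fk=\rank\g$, then for every $x\in\X$ there is $y\in G^*$ with $\Ad\varphi_0(y)$ conjugate to $\sigma_x$, and
\[
\U_{v,y}\cong\Mat_{\ell^{(\dim\g-\dim\fk)/2}}\big(\Ui_{v,x}\big).
\]
\end{thmintro}

All involutions in types $F_4$, $E_7$ and $E_8$ are inner. So for simple $\g$, Theorems~\ref{thm:A} and~\ref{thm:B} together reduce $\Ui_v$ to quantum groups for every $\ell$ allowed above. We do not treat the orders $\ell$ that share a factor with $|P/Q|$.

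\subsection{Baby Verma modules}
Song and Zhang point out the lack of baby Verma modules for iquantum groups. Such modules appear after a Morita equivalence.

\begin{thmintro}[Theorem \ref{thm:model}]\label{thm:C}
Every $\Ui_{v,x}$ is Morita equivalent to a direct factor $D$ of a twisted Drinfeld double of the Borel part $\su^{\ge}$ of the small quantum group. Every simple $D$-module is a quotient of a module induced from a character of $\su^\ge$.
\end{thmintro}

\subsection{The method and earlier work}
The universal $K$-matrix of Balagovi\'c and Kolb \cite{BK19,Ko20} makes $\Ui_{v,x}$-modules a braided module category in the sense of \cite{Br13}. We show that on Frobenius pullbacks the braiding is given essentially by $\sigma_x$. This forces the module category to be invertible over the small quantum group. Invertible module categories are classified by \cite{ENO10,DN13}, and Theorems~\ref{thm:B} and~\ref{thm:C} follow. A related nondegeneracy condition is studied in \cite{WY24}.

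To compute the algebra $D$, we introduce a twisted version of the quantum category $\cO$ of \cite{Ga21,Si22,Lo23}. We describe its Verma-filtered objects by a Soergel functor and conditions in codimension one. This technique is due to Soergel, Fiebig and Rouquier \cite{Soe90,Fi08,Ro08}. Losev \cite{Lo23} applied it to the untwisted integral blocks, using Whittaker coinvariants, and he predicted that pseudo-Levi subgroups govern the non-integral ones. We then return to finite-dimensional algebras through the centralizer of a regular element, in the spirit of \cite{BR22}.

\subsection{Organizations}
Section~\ref{sec:pre} fixes notation. Sections~\ref{sec:mon} and~\ref{sec:model} prove Theorems~\ref{thm:B} and~\ref{thm:C}. Section~\ref{sec:O} introduces the twisted category $\cO$ and computes its Shapovalov determinant. Section~\ref{sec:Jordan} compares it with the category $\cO$ of $L$. Section~\ref{sec:simple} proves Theorem~\ref{thm:A} and gives some consequences.

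\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We follow \cite{SZ26} for $\U$, $\Ui$, their De Concini-Kac forms, the universal $R$-matrix $\cR$, and the Satake diagram $(\I=\I_\circ\cup\I_\bullet,\tau)$. We write $T$ for the maximal torus, $B=TU$ for the positive Borel subgroup, $\fn$ for the Lie algebra of $U$, and $x_i,y_i$ for the pinning.

Fix an integer $n_0$ prime to $\ell$ such that all exponents of $q$ below lie in $\frac1{n_0}\Z$, and set $R=\C[q^{\pm1/n_0}]$. The specialization $q=v$ sends $q^{1/n_0}$ to an $\ell$th root of unity. By our assumptions on $\ell$, the form $(\cdot,\cdot)$ on $P$ is nondegenerate modulo $\ell$.

Two finite-dimensional algebras are called \emph{similar}, written $A\approx A'$, if some Morita equivalence from $A$ to $A'$ multiplies all dimensions by the same constant $c$. The dimension of an algebra is the sum, over its simple modules, of their dimensions times those of their projective covers. Hence $c^2=\dim A'/\dim A$. If $c$ is an integer, then $A'\cong\Mat_c(A)$.

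\subsection{The small quantum group}
Let $\pi$ be the diagram automorphism in the outer class of $\theta$; it is $\tau\tau_0$ in the notation of \cite{SZ26}. Set $\hG=G\rtimes\langle\pi\rangle$. Let $\cV$ be the category of finite-dimensional type 1 modules over Lusztig's quantum group at $v$ with a compatible action of $\pi$. Let $\cC$ be the category of finite-dimensional modules over the small quantum group $\su$. Both are ribbon categories, with braiding $c$ given by $\cR$ and with twist $\vartheta$. We use the following facts \cite{Lu90,AG03,Ly95}.

\begin{itemize}
\item[(C1)] Frobenius pullback embeds $\Rep\hG$ in $\cV$; we omit it from the notation. For $E\in\Rep\hG$ we have $\vartheta_E=1$, and the braidings of $E$ with objects of $\cC$ are the flips.
\item[(C2)] For $V,W\in\cV$, the space $\Hom_\su(V,W)$ is a $\hG$-module, and evaluation $\Hom_\su(V,W)\otimes V\to W$ is a morphism in $\cV$. Every object of $\cC$ is a quotient of an object of $\cV$ that is projective over $\su$. Each $g\in\hG$ gives a braided autoequivalence $\phi_g$ of $\cC$, which fixes the objects of $\cV$ and acts by $g$ on the spaces $\Hom_\su(V,W)$.
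\item[(C3)] The category $\cC$ is factorizable, that is, its Drinfeld center is $\cC\boxtimes\cC^{\mathrm{rev}}$.
\end{itemize}

\subsection{Frobenius centers}
The Frobenius center $Z_0$ of $\U_v$ is the coordinate algebra of $G^*=\{(u_+t,t^{-1}u_-)\}$. We normalize this identification so that $E_i^\ell$, $F_i^\ell$ and $K_\mu^\ell$ are the coordinates $\chi_i^+(u_+)$, $\chi_i^-(u_-)$ and $\mu(t)$ of \cite{So24}, as in the proof of \cite[Theorem 3.2]{SZ26}.

By \cite[\S3]{SZ26}, the Frobenius center of $\Ui_v$ is $Z_0\cap\Ui_v=\C[\X]$, where $\X=K^\perp\backslash G^*$. If $y=(b_1,b_2)\in G^*$ lies over $x\in\X$, then $\varphi(x)=\theta(b_1)^{-1}b_2$, and $\Ui_{v,x}$ is a right $\su$-comodule subalgebra of $\U_{v,y}$. By \cite[\S3.1]{So24},
\begin{equation}\label{eq:Kperp}
K^\perp=\{(b,\theta(b))\mid b\in U_\circ T_\circ\}.
\end{equation}
Here $U_\circ$ is the unipotent radical of the standard parabolic subgroup of type $\I_\bullet$, and $T_\circ=\{t\theta(t)^{-1}\mid t\in T\}$.

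Let $\omega$ be the automorphism of $\hG$ that exchanges $x_i$ and $y_i$, inverts $T$, and fixes $\pi$.

\begin{lemma}\label{lem:R}
Let $y=(b_1,b_2)\in G^*$, let $M$ be a $\U_{v,y}$-module, and let $E\in\Rep G$. On $M\otimes E$, the operator $\cR$ acts as $1\otimes\omega(b_1)$ and $\cR_{21}$ acts as $1\otimes\omega(b_2)^{-1}$.
\end{lemma}

\begin{proof}
Expand $\cR$ in PBW bases, with the divided powers acting on $E$. A monomial in divided powers kills $E$ unless all its exponents are multiples of $\ell$. So both operators have coefficients in $Z_0$. The coproduct identities for $\cR$ then show that $\cR$ and $\cR_{21}^{-1}$ define group homomorphisms $G^*\to G$. It suffices to compare these with $\omega(b_1)$ and $\omega(b_2)$ on the torus and the simple root subgroups of $G^*$. There the rank one formula gives $\cR=y_i(E_i^\ell)t^{-1}$ and $\cR_{21}=x_i(-F_i^\ell)t^{-1}$, as required.
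\end{proof}

\subsection{Centralizers and their quantum groups}\label{sec:cent}
By \cite{St68}, a semisimple element of $G\pi$ is conjugate to some $s=s_0\pi$ with $s_0\in T^\pi$. The group $L=G^s$ is connected and reductive, with maximal torus $T^\pi$ and Borel subgroup $B_L=B\cap L=T^\pi U_L$. In particular $\rank L=\rank\fk$.

The character lattice of $T^\pi$ is $\Lambda=P/(1-\pi)P$. We identify the class of $\lambda\in P$ with $\bar\lambda=(\lambda+\pi\lambda)/2$, and we restrict the form $(\cdot,\cdot)$ to $\Lambda$. It stays nondegenerate modulo $\ell$, since $\ell$ is odd.

Let $\U_v(L)$ be the De Concini-Kac quantum group attached to the root datum of $L$ and this form. It has generators $K_\mu$ for $\mu\in\Lambda$, and $E_\beta,F_\beta$ for the simple roots $\beta$ of $L$, with parameters $v^{(\beta,\beta)/2}$. Lemma~\ref{lem:R} holds for $L$ with the same proof. For $u\in U_L$, let $\U_v(L)_u$ be the fibre algebra at the point $(1,\omega(u)^{-1})$ of $L^*$, where $\omega$ is now formed for $L$. It has dimension $\ell^{\dim L}$. In it $K_\mu^\ell=1$ and $E_\beta^\ell=0$ for all positive roots $\beta$. For any of its modules $M$, the $R$-matrix acts on $E\otimes M$ as $u\otimes1$. For $u=1$ we get the small quantum group $\su(L)$.

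\section{The monodromy of iquantum groups}\label{sec:mon}

In this section we show that $\Ui_{v,x}$ is determined up to similarity by $\sigma_x$.

\subsection{Braided module categories}

\begin{definition}
Let $\cM$ be a right $\cC$-module category and $g\in\hG$. A \emph{braiding with monodromy $g$} is a family of automorphisms $e_{M,V}$ of $M\otimes V$, natural in $M\in\cM$ and $V\in\cV$, such that
\begin{itemize}
\item[(B1)] $e_{M\otimes Y,V}=c_{V,Y}\,(e_{M,V}\otimes1)\,c_{Y,V}$ for $Y\in\cC$;
\item[(B2)] $e_{M,V\otimes W}=e_{M\otimes V,W}\,(e_{M,V}\otimes1)$ for $V,W\in\cV$;
\item[(B3)] $e_{M,E}=1\otimes g$ for $E\in\Rep\hG$.
\end{itemize}
\end{definition}

Recall that $\cM$ is \emph{exact} if $M\otimes Y$ is projective whenever $Y\in\cC$ is projective.

\begin{proposition}\label{prop:unique}
Let $A$ and $A'$ be finite-dimensional algebras. Suppose that their categories of modules are exact indecomposable $\cC$-module categories with $\dim(M\otimes Y)=\dim M\dim Y$. Suppose that they have braidings with monodromies $g$ and $g'$. If $\Ad g$ and $\Ad g'$ are conjugate under $G$, then $A\approx A'$.
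\end{proposition}

\begin{proof}
Let $\cM$ be the category of $A$-modules and $\cC^*_\cM$ its category of module endofunctors. The functor $-\otimes Y$ is a module functor in two ways, through $c$ or $c^{-1}$. This gives two tensor functors $\alpha^\pm$ from $\cC$ to $\cC^*_\cM$. By (B1) and (B2), the maps $e_{-,V}$ are isomorphisms $\alpha^+(V)\to\alpha^-(V)$ compatible with tensor products.

Take $V,W\in\cV$ and $E=\Hom_\su(V,W)$. By (C1) and (B1)--(B3), the map $e_{M,E\otimes V}$ acts by $g$ on $E$ and by $e_{M,V}$ on $M\otimes V$. Naturality with respect to evaluation gives
\[
e_{M,W}\circ(1\otimes f)=(1\otimes gf)\circ e_{M,V},\qquad f\in\Hom_\su(V,W).
\]
Using the projective presentations in (C2), we extend $e$ to an isomorphism of tensor functors $\alpha^+\cong\alpha^-\circ\phi_g$.

The natural functor from the center of $\cC$ to $\cC^*_\cM$ is surjective \cite[\S\S7.13, 7.16]{EGNO}. By (C3), every object of $\cC^*_\cM$ is thus a subquotient of some $\alpha^+(Y)\alpha^-(Y')$. Since $\alpha^+$ and $\alpha^-$ have the same image, both are surjective. The categories $\cC$ and $\cC^*_\cM$ have equal Frobenius-Perron dimensions, so $\alpha^\pm$ are equivalences \cite[\S\S6.3, 7.16]{EGNO}. This means that $\cM$ is invertible, and that $\partial_\cM=(\alpha^-)^{-1}\alpha^+$ is $\phi_g$.

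Davydov and Nikshych \cite[\S4]{DN13} identify the group of invertible $\cC$-module categories with the group of braided autoequivalences of the center that are trivial on one of the two copies of $\cC$. The restriction to the other copy is $\partial_\cM$. By (C3), an invertible module category is therefore determined by $\partial_\cM$.

Twisting the action of $\cC$ by $\phi_h$, for $h\in G$, conjugates $\partial_\cM$ by $\phi_h$ and preserves our hypothesis on dimensions. If $z$ is central in $G$, then $z=z_1^\ell$ for a central $z_1$, and the action of $z_1$ through the weights gives $\phi_z\cong\mathrm{id}$. So after a twist there is an equivalence $F$ between the two module categories.

The functions $\dim$ and $\dim\circ F$ are positive eigenvectors of the operator $-\otimes\su$ on the Grothendieck group of $\cM$. The matrix of this operator is positive, as $\cM$ is exact and indecomposable \cite[\S7.6]{EGNO}. By the Perron-Frobenius theorem, the two functions are proportional.
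\end{proof}

\subsection{The $K$-matrix at a root of unity}

\begin{lemma}\label{lem:exact}
The category of $\Ui_{v,x}$-modules is an exact indecomposable $\cC$-module category.
\end{lemma}

\begin{proof}
Let $y\in G^*$ lie over $x$. The Hopf algebra $\U_v$ is free over its central Hopf subalgebra $Z_0$, so $\U_{v,y}$ is a bi-Galois object over $\su$. It defines a tensor autoequivalence of the category of right $\su$-comodules that takes the algebra $\su$ to $\U_{v,y}$ \cite{Sc96}. Under this equivalence, $\Ui_{v,x}$ corresponds to a right coideal subalgebra of $\su$. Such a subalgebra has no nontrivial costable one-sided ideals \cite[Theorem 6.1]{Sk07}, so neither has $\Ui_{v,x}$. This property implies exactness and indecomposability \cite[\S1]{AM07}.
\end{proof}

\begin{proposition}\label{prop:mon}
The category of $\Ui_{v,x}$-modules has a braiding whose monodromy $g_x\in G\pi$ satisfies $\Ad\omega(g_x)=\sigma_x^{-1}$.
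\end{proposition}

\begin{proof}
We recall from \cite[\S3]{Ko20} and \cite[\S5.1]{SZ26} the universal $K$-matrix $\cK$ at generic $q$. It is a natural invertible operator on finite-dimensional $\U\rtimes\langle\pi\rangle$-modules. It commutes with $\Ui$ and satisfies $\Delta(\cK)=\cR_{21}\cK_2\cR\cK_1$. The operator $\mathscr K=\cR_{21}\cK_2\cR$ has its first leg in $\Ui$, commutes with $\Delta(\Ui)$, and satisfies
\begin{equation}\label{eq:K}
(\Delta\otimes1)\mathscr K=\cR_{32}\mathscr K_{13}\cR_{23},\qquad
(1\otimes\Delta)\mathscr K=\cR_{32}\mathscr K_{13}\cR_{23}\mathscr K_{12}.
\end{equation}

As shown in the proof of \cite[Proposition 5.1]{SZ26}, the factors of $\cK$ preserve Lusztig lattices. The matrix coefficients of $\cR$ and $\cR_{21}$ in the second leg, with respect to these lattices, lie in the De Concini-Kac form. So $\mathscr K$ is a linear map from Lusztig's integral form of the quantum coordinate algebra to the integral form of $\Ui$, and it specializes at $q=v$.

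For $V\in\cV$ we obtain an element of $\Ui_{v,x}\otimes\End V$. It is invertible, because it is invertible in the larger finite-dimensional algebra $\U_{v,y}\otimes\End V$. Let $e_{M,V}$ be its action on $M\otimes V$. Then \eqref{eq:K} gives (B1) and (B2).

On $\Rep\hG$ the $R$-matrix is trivial. There $\cK$ is a tensor automorphism of the forgetful functor, so it is an element $\omega(k)$ of $\hG$. By Lemma~\ref{lem:R}, on $M\otimes E$ with $M$ a $\U_{v,y}$-module, $\mathscr K$ acts as
\[
\omega(b_2^{-1}k\,b_1),\qquad y=(b_1,b_2).
\]
Its matrix coefficients lie in $Z_0\cap\Ui_v=\C[\X]$. So this element depends only on $x$; we call it $g_x$. This proves (B3).

Taking $y\in K^\perp$ and using \eqref{eq:Kperp}, we see that $\psi=\theta^{-1}\circ\Ad k$ fixes $U_\circ$ and $T_\circ$ pointwise. Hence $\psi$ preserves the weight spaces of $T_\circ$ in $\g$. The Lie algebra of the opposite unipotent radical is a sum of such weight spaces, and it is dual to that of $U_\circ$ under the Killing form. So $\psi$ fixes it too. For $j\in\I_\bullet$, the operator $\cK$ commutes with the divided powers of $E_j$ and $F_j$, so $\psi$ fixes $x_j$ and $y_j$. Therefore $\psi=1$ and $\Ad k=\theta$. Finally,
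\[
\Ad(b_2^{-1}kb_1)=\Ad\big(b_2^{-1}\theta(b_1)\big)\circ\theta=\sigma_x^{-1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:comp}
Let $x$ and $x'$ be Frobenius characters for two Satake diagrams of $\g$. If $\sigma_x$ and $\sigma_{x'}$ are conjugate under $G$, then the two fibre algebras are similar. If $\rank\fk=\rank\g$, then $\sigma_x$ is conjugate to some $\Ad\varphi_0(y)$, and $\U_{v,y}$ is the algebra of matrices of size $\ell^{(\dim\g-\dim\fk)/2}$ over $\Ui_{v,x}$.
\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{prop:unique}, Lemma~\ref{lem:exact} and Proposition~\ref{prop:mon}. If the ranks are equal, then $\sigma_x$ is inner and $\dim\g-\dim\fk$ is even. The image of $\varphi_0$ is the open Bruhat cell, which meets every conjugacy class. Now apply the first statement with the trivial involution, and compare the dimensions $\ell^{\dim\g}$ and $\ell^{\dim\fk}$.
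\end{proof}

\section{A triangular model}\label{sec:model}

In this section we construct a second module category with a given monodromy.

\subsection{The quantum Borel subgroup}
A \emph{datum} is either $(G,\pi)$ with the lattice $X=P$, or $(L,1)$ with the lattice $X=\Lambda$. In this section we also use $(G,1)$. The symbols $B,U,T,\fn,\rho,\I,\pi$ refer to the datum at hand, unless they carry the subscript $L$.

Let $\bB$ be the Hopf $R$-algebra of functions on the quantum Borel subgroup. Its comodules are the $X$-graded $R$-modules with a locally nilpotent action of the divided powers of the $E_i$. A matrix coefficient of a vector of weight $b$ against a covector of weight $a$ has \emph{bidegree} $(a,b)$. Let $k_\mu$ be the group-like element of bidegree $(\mu,\mu)$. Let $\bU$ be the subalgebra spanned by the elements of bidegree $(a,0)$; it is the graded dual of Lusztig's form of $\U^+$. Then $\bB=\bigoplus_\mu k_\mu\bU$. For $h$ of bidegree $(a,b)$, and $S$ the antipode,
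\begin{equation}\label{eq:rel}
k_\mu h=q^{(\mu,a-b)}hk_\mu,\qquad S^{-2}(h)=q^{(2\rho,a-b)}h .
\end{equation}

At $q=1$ we have $\bB=\C[B]$. At $q=v$, the Frobenius map embeds $\C[B]$ in $\bB_v$ as a central Hopf subalgebra, sending the character $\mu$ to $k_{\ell\mu}$. The algebra $\bB_v$ is a domain, free of rank $\ell^{\dim B}$ over $\C[B]$. Its fibre at the identity is dual to the Borel part $\su^\ge$ of the small quantum group; see \cite{DCL94}.

\subsection{Twisted Yetter-Drinfeld modules}
We write coactions as $\delta(m)=m_0\otimes m_1$. A \emph{Yetter-Drinfeld module} for our datum is a left module and right comodule $M$ over $\bB$ such that
\begin{equation}\label{eq:YD}
\delta(hm)=h_2m_0\otimes\pi(h_3)\,m_1\,S^{-1}(h_1).
\end{equation}
For a comodule $V$, let ${}^\pi V$ be its twist by $\pi$. Condition \eqref{eq:YD} says that the \emph{half-braidings}
\[
\varkappa_V:{}^\pi V\otimes M\longrightarrow M\otimes V,\qquad w\otimes m\mapsto w_1m\otimes w_0,
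\]
are comodule maps. They are invertible, natural in $V$, and multiplicative in $V$.

An element of bidegree $(a,b)$ shifts weights by $\pi b-a$. It follows from \eqref{eq:rel} and \eqref{eq:YD} that, for $\mu\in X^\pi$, the operator
\[
z_\mu(m)=q^{(\mu,\wt m)}k_\mu m
\]
commutes with the action and the coaction.

Now let $q=v$ and $g=b\pi\in B\pi$. Let $\cY_g$ be the category of finite-dimensional modules over the fibre of $\bB_v$ at $b$, with an action of $\su^\ge$ satisfying \eqref{eq:YD}. Here $\delta$ takes values in the dual of $\su^\ge$. On $\cY_g$ we have $z_\mu^\ell=\mu(b)$. Hence $\cY_g=\bigoplus_\zeta\cY_{g,\zeta}$, where $\zeta$ runs over the characters of $X^\pi$ with $\zeta^\ell=b|_{X^\pi}$, and $z_\mu=\zeta(\mu)$ on $\cY_{g,\zeta}$.

The category $\cY_g$ is the category of modules over a twisted Drinfeld double. As a vector space, this double is the tensor product of the fibre of $\bB_v$ with $\su^\ge$. The summand $\cY_{g,\zeta}$ corresponds to a direct factor $D_{g,\zeta}$, of dimension $\ell^{2\dim B-\rank X^\pi}$. Every nonzero module contains a one-dimensional $\su^\ge$-submodule. So every simple $D_{g,\zeta}$-module is a quotient of a \emph{baby Verma module} $D_{g,\zeta}\otimes_{\su^\ge}\C_\lambda$.

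\begin{lemma}\label{lem:untw}
For the datum $(L,1)$ and $u\in U_L$, we have $D_{u,1}\cong\U_v(L)_u$. The same holds for $(G,1)$.
\end{lemma}

\begin{proof}
A $\U_v(L)_u$-module $M$ is an $\su^\ge$-module. The $R$-matrix gives half-braidings $c_{V,M}$, that is, an action of $h\in\bB_v$ through $(h\otimes1)\cR$. Here $\C[B]$ acts by evaluation at $u$. Also $k_\mu$ acts by $K_\mu^{-1}$, so $z_\mu=1$. We obtain a homomorphism $D_{u,1}\to\U_v(L)_u$ whose image contains all the generators. Both algebras have dimension $\ell^{\dim L}$.
\end{proof}

\begin{theorem}\label{thm:model}
Let $x\in\X$, and let $g\in B\pi$ be conjugate to $g_x$ under $G$. Then $\Ui_{v,x}\approx D_{g,\zeta}$ for every $\zeta$.
\end{theorem}

Such a $g$ exists by Section~\ref{sec:cent}, so this proves Theorem~\ref{thm:C}.

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:unique} for $\cY_{g,\zeta}$.

Let $\cY_1$ be the category attached to the datum $(G,1)$ and the identity element. By Lemma~\ref{lem:untw}, its summand $\cY_{1,1}$ is $\cC$. Let $\chi_\mu\in\cY_1$ be the one-dimensional object of weight $\mu$ on which $k_\nu=v^{(\mu,\nu)}$. On it $z_\nu=v^{2(\mu,\nu)}$. Therefore
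\begin{equation}\label{eq:Y1}
\cY_1=\bigoplus_{\mu\in P/\ell P}\cC\otimes\chi_\mu .
\end{equation}
Composition of half-braidings makes $\cY_g$ a right module category over $\cY_1$. The operators $z_\mu$ are multiplicative, so $\cC$ preserves $\cY_{g,\zeta}$.

Half-braidings also pass to duals. For $M,M'\in\cY_g$, the space $\Hom_\C(M,M')$ is thus an object of $\cY_1$, and
\begin{equation}\label{eq:adj}
\Hom_{\cY_g}(M\otimes Y,M')=\Hom_{\cY_1}(Y,\Hom_\C(M,M')),\qquad Y\in\cY_1 .
\end{equation}
By \eqref{eq:Y1}, projective objects of $\cC$ are projective in $\cY_1$. So \eqref{eq:adj} shows that $\cY_{g,\zeta}$ is exact.

Let $M,M'\in\cY_{g,\zeta}$ be nonzero. By \eqref{eq:Y1} and \eqref{eq:adj}, there is a nonzero map $M\otimes Y\otimes\chi_\mu\to M'$ for some $Y\in\cC$ and some $\mu$. Comparing the operators $z_\nu$, we see that $\mu$ is orthogonal to $P^\pi$ modulo $\ell$. Hence $\mu\in(1-\pi)P+\ell P$. For any $N\in\cY_g$, formulas \eqref{eq:rel} and \eqref{eq:YD} show that $m\mapsto v^{(\pi\nu,\wt m)}k_\nu m$ is an isomorphism $N\otimes\chi_{\pi\nu}\to N\otimes\chi_\nu$. So $\Hom(M\otimes Y,M')\ne0$, and $\cY_{g,\zeta}$ is indecomposable.

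Let $V\in\cV$, and identify ${}^\pi V$ with $V$ by the action of $\pi$. Give $V\otimes M$ the composite half-braiding. The map $c_{M,V}:M\otimes V\to V\otimes M$ is defined for any $\su^\ge$-module $M$. It is a morphism in $\cY_g$, because $c_{-,V}$ is natural with respect to the maps $\varkappa$. The map $\varkappa_V:V\otimes M\to M\otimes V$ is also a morphism in $\cY_g$, because $\varkappa$ is natural with respect to the comodule maps $c_{-,V}$. Set
\[
e_{M,V}=\varkappa_V\circ c_{M,V}\circ(1\otimes\vartheta_V).
\]
As for the double braiding in a ribbon category, (B1) and (B2) follow from the multiplicativity and naturality of $\varkappa$ and $c$, and from $\vartheta_{V\otimes W}=c_{W,V}c_{V,W}(\vartheta_V\otimes\vartheta_W)$. For $E\in\Rep\hG$, the map $\varkappa_E$ is the flip followed by $b\pi$. So the monodromy is $g$.

The theorem now follows from Proposition~\ref{prop:unique}, Lemma~\ref{lem:exact} and Proposition~\ref{prop:mon}.
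\end{proof}

\section{The twisted category $\cO$}\label{sec:O}

In this section $q$ is a variable, and the datum is $(G,\pi)$ or $(L,1)$. In both cases $X/(1-\pi)X=\Lambda$. We fix a linear function $\het:\Lambda\to\Z$ that is positive on the images of the positive roots of $G$. We use it for both data, and also for weights in $X$.

\subsection{Verma modules}
Let $R_\pi$ be the group algebra of $X^\pi$ over $R$, with basis $z_\mu$. For a commutative $R_\pi$-algebra $A$, let $\cO_A$ be the category of $A$-linear Yetter-Drinfeld modules on which the operators $z_\mu$ act through $A$.

Let $V$ be an $A$-linear comodule of finite rank with free weight spaces. Give $\bB\otimes_RV$ the coaction \eqref{eq:YD}, and let $\rI(V)$ be its largest quotient in $\cO_A$. Then $\Hom(\rI(V),M)$ is the space of comodule maps $V\to M$. Choose a complement $X'$ to $X^\pi$ in $X$, and set $\bB'=\bigoplus_{\mu\in X'}k_\mu\bU$. Then $\rI(V)\cong\bB'\otimes_RV$, so $\rI$ is exact.

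The \emph{Verma module} $\Delta(\lambda)$ is $\rI(A_\lambda)$, where $A_\lambda$ has rank one and weight $\lambda$. The vector $k_\mu\otimes1$ is a generating highest weight vector of weight $\lambda+\pi\mu-\mu$. So $\Delta(\lambda)$ depends only on $\bar\lambda$, and from now on we index Verma modules by $\Lambda$. For $\lambda\in\Lambda$ and $\nu\in X$, the weight space $\Delta(\lambda)_\nu$ is free of rank $p(\lambda-\bar\nu)$. Here $p$ gives the weight multiplicities of $T^\pi$ on $\mathrm{Sym}\,\fn$.

Let $\cO_A^\Delta$ be the full subcategory of objects with a finite Verma flag. The usual weight arguments give the following.

\begin{itemize}
\item[(O1)] $\End\Delta(\lambda)=A$, and $\Ext^1(\Delta(\mu),\Delta(\lambda))=0$ unless $\het\mu<\het\lambda$. For $M\in\cO_A^\Delta$, let $M^{\ge n}$ be the subobject generated by the weight spaces of height at least $n$. Then $M^{\ge n}/M^{\ge n+1}$ is a direct sum of Verma modules of height $n$.
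\item[(O2)] Let $V$ be the free module over Lusztig's form of $\U^+$ on a vector of weight $\nu$, modulo the weights of height greater than $n$. Set $\sP_n(\nu)=\rI(V)$. Then $\Hom(\sP_n(\nu),N)=N_\nu$ whenever the weights of $N$ have height at most $n$. Each $M\in\cO_A^\Delta$ is, for large $n$, a quotient of a finite sum of objects $\sP_n(\nu)$, with kernel in $\cO_A^\Delta$.
\end{itemize}

\subsection{The Casimir operator}

\begin{lemma}\label{lem:cas}
There is a natural endomorphism $\Omega$ of the identity functor of $\cO_A$ that acts on $\Delta(\lambda)$ by
\[
c_\lambda=z_{-2\lambda}\,q^{2(\lambda,\lambda+2\rho)},\qquad\lambda\in\Lambda .
\]
For a prime $\fq\subset R_\pi$ of height one and $\lambda\in\Lambda$, there is at most one $\mu\ne\lambda$ with $c_\mu\equiv c_\lambda\pmod\fq$.
\end{lemma}

\begin{proof}
Set $\mathsf u(m)=\pi S^{-1}(m_1)\,m_0$. From \eqref{eq:YD} and $\pi^2=1$ we get
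\[
\mathsf u(hm)=\pi S^{-2}(h)\,\mathsf u(m),\qquad\delta(\mathsf u(m))=\mathsf u(m_0)\otimes\pi S^{-2}(m_1).
\]
By \eqref{eq:rel}, the operator $\Omega(m)=q^{(4\rho,\wt m)}\mathsf u^2(m)$ commutes with the action and the coaction. On a highest weight vector of weight $\nu\in X$, the operator $\mathsf u^2$ is $k_{-\nu-\pi\nu}$. This gives the formula for $c_\lambda$.

The ratio
\begin{equation}\label{eq:ratio}
c_\mu/c_\lambda=z_{2(\lambda-\mu)}\,q^{-2(\lambda-\mu,\lambda+\mu+2\rho)}
\end{equation}
is a monomial. If $c_\mu/c_\lambda-1$ and $c_{\mu'}/c_\lambda-1$ have a common factor, then the two exponent vectors are proportional. So $\mu-\mu'$ is both proportional and orthogonal to $\lambda-\mu$, and $\mu=\mu'$.
\end{proof}

We call $\mu$ the \emph{partner} of $\lambda$ at $\fq$.

\subsection{The Shapovalov determinant}
Let $\beta$ be a weight of $T^\pi$ on $\fn$. The weight space $\fn_\beta$ is the sum of the root spaces in one $\pi$-orbit. Let $\tilde\beta\in X^\pi$ be the sum of that orbit, so $\tilde\beta$ is $\beta$ or $2\beta$. For $t\in T$,
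\begin{equation}\label{eq:det}
\det\big(1-\Ad(t\pi)\mid\fn_\beta\big)=1-\varepsilon_\beta\,\tilde\beta(t),
\end{equation}
where $\varepsilon_\beta=1$ if the orbit has two elements, and $\varepsilon_\beta=\pm1$ is the eigenvalue of $\pi$ otherwise.

Take $A=R_\pi$. Apply to $\Delta(\lambda)_\nu$ a homogeneous basis of the part of Lusztig's form of $\U^+$ whose degree has image $\lambda-\bar\nu$. The results lie in top weight spaces, which are free of rank one. We obtain a square matrix, whose determinant we denote by $\det_{\lambda,\nu}$. After any base change, the kernels of these matrices form the largest subcomodule that meets the top weight spaces trivially. By \eqref{eq:YD}, this subcomodule is also a submodule. So $\Delta(\lambda)$ is simple over a field exactly when all $\det_{\lambda,\nu}$ are nonzero there.

\begin{proposition}\label{prop:shap}
Up to a unit,
\[
\det\nolimits_{\lambda,\nu}=\prod_\beta\prod_{n\ge1}\Big(1-\varepsilon_\beta\,z_{\tilde\beta}\,q^{-(\tilde\beta,\,2\lambda-n\beta+2\rho)}\Big)^{p(\lambda-n\beta-\bar\nu)} .
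\]
The factor indexed by $(\beta,n)$ divides $c_{\lambda-n\beta}/c_\lambda-1$.
\end{proposition}

\begin{proof}
We adapt the argument of Kac and Kazhdan \cite{KK79}. By \eqref{eq:ratio}, $c_{\lambda-n\beta}/c_\lambda$ is the monomial in the factor $(\beta,n)$ raised to the power $n$ if $\tilde\beta=2\beta$, and to the power $2n$ if $\tilde\beta=\beta$. This gives the last statement.

At $q=1$, the Verma module is $\C[B\pi]$ with the conjugation action, up to a shift of weights. Our matrices describe pullback along $(u,t\pi)\mapsto u^{-1}t\pi u$. Filter by the order of vanishing along $T\pi$. On the associated graded, the map is the symmetric power of the transpose of $\Ad(t\pi)-1$ on $\fn$. By \eqref{eq:det}, the formula holds at $q=1$. In particular $\det_{\lambda,\nu}\ne0$.

Let $\fq$ be a prime of height one that contains some $\det_{\lambda,\nu}$. Over its residue field, $\Delta(\lambda)$ has a highest weight vector of smaller height. By Lemma~\ref{lem:cas}, its weight is the partner $\mu$ of $\lambda$. The partner of $\mu$ is $\lambda$, so $\Delta(\mu)$ is simple over this field. Every proper subobject of $\Delta(\lambda)$ therefore has as character a multiple of that of $\Delta(\mu)$. Applying this to the terms of the Jantzen filtration at $\fq$, we find that $\det_{\lambda,\nu}$ vanishes along $\fq$ to order $e\cdot p(\mu-\bar\nu)$, where $e$ does not depend on $\nu$. Thus, up to a unit,
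\[
\det\nolimits_{\lambda,\nu}=\prod_\mu g_{\lambda\mu}^{\,p(\mu-\bar\nu)},
\]
where $g_{\lambda\mu}$ is a product of irreducible factors of $c_\mu/c_\lambda-1$.

Let $g'_{\lambda\mu}$ be the product of the factors $(\beta,n)$ with $n\beta=\lambda-\mu$. By induction on $\het(\lambda-\mu)$, the formula at $q=1$ shows that $g_{\lambda\mu}$ and $g'_{\lambda\mu}$ agree at $q=1$, up to a unit. The irreducible factors of $c_\mu/c_\lambda-1$ have the form $y-\xi$, with one fixed monomial $y$ and distinct roots of unity $\xi$. At $q=1$ they remain pairwise coprime non-units. Hence $g_{\lambda\mu}=g'_{\lambda\mu}$ up to a unit.
\end{proof}

\section{Jordan decomposition}\label{sec:Jordan}

In this section $\ell$ is very good. We fix $s=s_0\pi$ and $L=G^s$ as in Section~\ref{sec:cent}, and we compare the data $(G,\pi)$ and $(L,1)$.

\subsection{The deformation ring}
Let $\Phi_L$ be the root system of $L$. By \eqref{eq:det}, its positive roots are the weights $\beta$ with $\varepsilon_\beta\tilde\beta(s_0)=1$.

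\begin{lemma}\label{lem:t}
The torsion of $\Lambda/\Z\Phi_L$ has order prime to $\ell$. There is $t\in s_0Z(L)$ with $t^\ell=s_0$.
\end{lemma}

\begin{proof}
The images in $\Lambda$ of the roots of $G$ form a root system, possibly nonreduced, which contains $\Phi_L$. Its root lattice has index dividing $|P/Q|$ in $\Lambda$. Its bad primes are $2$ or bad for $G$. The quotient of a root lattice by the span of a set of roots has torsion only at bad primes \cite[I, \S4]{SS70}. This proves the first claim.

The center $Z(L)$ is therefore $\ell$-divisible. It contains $s^2=s_0^2$, hence also $s_0^{1-\ell}$. Multiply $s_0$ by an $\ell$th root of $s_0^{1-\ell}$ in $Z(L)$.
\end{proof}

Let $\hR$ be the ring of formal power series in a variable $\hbar$ and a point $\eta\in\Lambda\otimes\C$. We identify $\Lambda\otimes\C$ with the Lie algebra of $T^\pi$ using the form. For both data, we make $\hR$ a completion of $R_\pi$ by setting $q=ve^\hbar$ and
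\begin{equation}\label{eq:coord}
z_\mu=\mu(t)\,q^{2(\mu,\rho-\rho_L)}e^{(\eta,\mu)}\ \text{ for }(G,\pi),\qquad z_\mu=e^{(\eta,\mu)}\ \text{ for }(L,1).
\end{equation}
Let $\zeta$ be the character of $P^\pi$ given by the first formula at the closed point. Set $\hR_0=\hR/\hbar$. The elements $c_\lambda$ are pairwise distinct in $\hR$ and in $\hR_0$.

\begin{definition}
An \emph{edge} is a pair $\{\lambda,\mu\}\subset\Lambda$ such that, for some positive root $\beta$ of $L$, we have $\lambda-\mu\in\Z_{>0}\beta$ and $v^{(\beta,\lambda+\mu+2\rho_L)}=1$. Its \emph{label} is the prime ideal of $\hR$ generated by the linear form
\[
f_{\lambda\mu}=\big(\lambda-\mu,\ \eta-\hbar(\lambda+\mu+2\rho_L)\big).
\]
\end{definition}

The edges and their labels do not depend on the datum.

\begin{lemma}\label{lem:edge}
Let $\fp\subset\hR$ be a prime of height one, and let $\het\mu<\het\lambda$. For either datum, $\Ext^1(\Delta(\mu),\Delta(\lambda))\ne0$ over $\hR_\fp$ if and only if $\{\lambda,\mu\}$ is an edge with label $\fp$. In that case $c_\lambda-c_\mu$ generates $\fp\hR_\fp$.
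\end{lemma}

\begin{proof}
By \eqref{eq:ratio} and \eqref{eq:coord}, $c_\mu/c_\lambda$ is a constant times $e^{2f_{\lambda\mu}}$. So $c_\lambda-c_\mu$ is either a unit or a uniformizer of $\hR_\fp$. It kills the $\Ext$ group. If it is a uniformizer, the long exact sequence identifies that group with $\Hom(\Delta(\mu),\Delta(\lambda))$ over the residue field. This is nonzero exactly when $\Delta(\lambda)$ is not simple there, since $\mu$ is the only partner of $\lambda$. By Proposition~\ref{prop:shap}, the $\Ext$ group is thus nonzero exactly when $\fp$ contains a factor $(\beta,n)$ with $n\beta=\lambda-\mu$.

For $(G,\pi)$, this factor is
\[
1-\varepsilon_\beta\,\tilde\beta(t)\,e^{(\eta,\tilde\beta)}q^{-(\tilde\beta,\lambda+\mu+2\rho_L)} .
\]
If $\beta\notin\Phi_L$, then $(\varepsilon_\beta\tilde\beta(t))^\ell=\varepsilon_\beta\tilde\beta(s_0)\ne1$, and the factor is a unit. If $\beta\in\Phi_L$, then $\varepsilon_\beta\tilde\beta(t)=1$. The factor is then a unit multiple of $f_{\lambda\mu}$ if $v^{(\beta,\lambda+\mu+2\rho_L)}=1$, and a unit otherwise. The computation for $(L,1)$ is the same as this last case.
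\end{proof}

\subsection{Regular elements}
At $\hbar=0$ we have $k_{\ell\mu}=z_\mu^\ell$ for $\mu\in X^\pi$. So objects of $\cO_{\hR_0}$ are modules over the coordinate ring of
\[
\cB=B\pi\times_{\Spec\C[X^\pi]}\Spec\hR_0 ,\qquad\mu\mapsto z_\mu^\ell .
\]
The group $B$ acts on $\cB$ by conjugation. The closed fibre $\cB_0$ is smooth and irreducible, of dimension $\dim B-\dim T^\pi$. For the datum $(L,1)$ we write $\cB_L$; it equals $e^{\ell\eta}U_L$.

For $(G,\pi)$, the map
\begin{equation}\label{eq:slice}
B\times^{B_L}\cB_L\longrightarrow\cB,\qquad[h,y]\mapsto h\,sy\,h^{-1},
\end{equation}
is an isomorphism. Indeed, the torus parts match because $T/T^\pi\cong(1-\pi)T$. The unipotent parts match by induction along the height filtration of $U$, because $1-\Ad(se^{\ell\eta})$ is invertible on $\fn/\fn_L$ over $\hR_0$.

For either datum, choose representatives $i_1,\dots,i_r$ of the $\pi$-orbits in $\I$. Set
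\[
C=T\,x_{i_1}(\C^\times)\cdots x_{i_r}(\C^\times)\subset B .
\]

\begin{lemma}\label{lem:reg}
Every point of $C\pi\cap\cB_0$ has an open $B$-orbit in $\cB_0$.
\end{lemma}

\begin{proof}
It suffices to show that the centralizer of $g\in C\pi$ has dimension at most $\dim T^\pi$. We may pass to the adjoint group, so that $\dim T^\pi=r$. Let $\mathfrak z$ be the Lie algebra of the centralizer.

We have $g\in B^-wB^-\pi$, where $w=s_{i_1}\cdots s_{i_r}$ is a twisted Coxeter element. It is $\pi$-elliptic and of minimal length in its twisted class, and $w\pi$ fixes no nonzero vector of $\operatorname{Lie}T$. The toral component of an element of $\mathfrak z\cap\fb^-$ is fixed by $w\pi$, so it vanishes. By \cite[Theorem 3.6]{HL12}, the group $U^-$ acts freely by conjugation on $B^-wB^-\pi$. Hence $\mathfrak z\cap\fb^-=0$.

Let $\mathfrak a=\fb^-+\Ad(g)\fb^-$, which has dimension $\dim B+r$. The subspace $(\Ad g-1)\fb^-$ has dimension $\dim B$ and lies in $\mathfrak a\cap\mathfrak z^\perp$. Since $\mathfrak a^\perp\cap\mathfrak z\subset\fb^-\cap\mathfrak z=0$, this intersection has dimension $\dim B+r-\dim\mathfrak z$. So $\dim\mathfrak z\le r$.
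\end{proof}

\subsection{The Soergel functor}
Let $\bB_i$ be the quotient of $\bB$ that corresponds to the subgroup $Tx_i(\C)$. The iterated coproduct gives Feigin's homomorphism
\[
\bB\longrightarrow R[X]\otimes\bB_{i_1}\otimes\dots\otimes\bB_{i_r}.
\]
Its image is generated by the $k_\mu$ and by $q$-commuting elements $\mathsf y_j$ of bidegree $(\alpha_{i_j},0)$. Let $\bT$ be the quantum torus obtained by inverting the $\mathsf y_j$. At $q=v$, the map $\C[B]\to\bT$ is restriction to $C$, where $\C[C]$ is generated by the $k_{\ell\mu}$ and the $\mathsf y_j^{\pm\ell}$.

Let $\Gamma\subset X$ be generated by the roots and $(1-\pi)X$. Grade $\bT$ by $\Gamma$, putting bidegree $(a,b)$ in degree $\pi b-a$. Every degree contains an invertible element, and degree zero is spanned by the $k_\mu$ with $\mu\in X^\pi$.

The group $X/\Gamma$ is a quotient of $P/Q$, or else it is $\Lambda/\Z\Phi_L$. In both cases $\Gamma\cap\ell X=\ell\Gamma$, by our assumption on $\ell$ and Lemma~\ref{lem:t}. Let $\Sigma\subset X$ be a union of cosets of $\ell X$, one in each coset of $\Gamma+\ell X$. Then $\Sigma$ meets each coset of $\Gamma$ in exactly one coset of $\ell\Gamma$. Choose representatives $\Sigma_0\subset\Sigma$ for $X/\Gamma$, and define
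\[
\bV M=\bigoplus_{\nu\in\Sigma_0}(\bT\otimes_\bB M)_\nu,\qquad M\in\cO_A .
\]
The functor $\bV$ is right exact, commutes with base change, and satisfies $\bV\Delta(\lambda)\cong A$. It is exact on $\cO_A^\Delta$, because a Verma flag splits if we keep only the grading and the action of $\bB$.

Let $A$ be $\hR$, a localization $\hR_\fp$, or $\hR_0$. A \emph{graded lattice} is a free $A$-module $F$ of finite rank, with a $\Lambda$-grading on its generic fibre. Morphisms are $A$-linear maps that preserve the gradings. By Lemma~\ref{lem:cas} and (O1), the generic fibre of $M\in\cO_A^\Delta$ is a direct sum of Verma modules. So $\bV M$ is a graded lattice, and $\Omega$ acts by $c_\lambda$ in degree $\lambda$.

\begin{proposition}\label{prop:ff}
Let $N\in\cO_A^\Delta$ have weights of height at most $n$, and let $\sP=\sP_n(\nu)$. Then
\begin{equation}\label{eq:split}
\Hom(\sP,N)\longrightarrow\Hom_A(\bV\sP,\bV N)
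\end{equation}
is split injective. The functor $\bV$ from $\cO_A^\Delta$ to graded lattices is fully faithful.
\end{proposition}

\begin{proof}
First work over the residue field $\C$ of $\hR$. Let $f:\sP\to\Delta(\lambda)$ be nonzero, with cokernel $N'$. We claim that $\bV f\ne0$.

The module $\Delta(\lambda)$ is free of rank one over the domain $\bB'_v$, which is finite over its central subalgebra $\C[\cB_0]$. A nonzero left ideal of $\bB'_v$ has nonzero intersection with $\C[\cB_0]$. So $N'$ is supported on a proper closed subset of $\cB_0$.

This subset is stable under $B$. Indeed, suppose that $a\in\C[B]$ kills $N'$. By \eqref{eq:YD}, the central element $a_2\otimes\pi(a_3)S(a_1)$ kills $\delta(N')$. Since $\delta(N')$ generates $N'\otimes\bB_v$ over the second factor, all conjugates of $a$ kill $N'$.

The support of $N'$ therefore misses the open orbit. By Lemma~\ref{lem:reg}, it misses $C\pi$. Hence $\bT\otimes_\bB N'=0$ and $\bV f$ is surjective. This proves the claim.

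By (O2), both sides of \eqref{eq:split} are free, exact in $N$, and compatible with base change. The claim shows that \eqref{eq:split} is split injective for $A=\hR$ and $N=\Delta(\lambda)$. The general case follows by base change and induction on the length of a Verma flag.

The image of \eqref{eq:split} is thus saturated. Generically it consists of all graded maps, so it equals the module of morphisms of graded lattices. For an arbitrary source $M\in\cO_A^\Delta$, use a presentation of $M$ by sums of objects $\sP_n(\nu)$.
\end{proof}

\subsection{The image of the Soergel functor}
For a graded lattice $F$, let $F^{\ge n}$ be its intersection with the sum of the degrees of height at least $n$.

\begin{theorem}\label{thm:image}
For either datum, a graded lattice $F$ over $\hR$ is isomorphic to $\bV M$ for some $M\in\cO_{\hR}^\Delta$ if and only if the following hold.
\begin{itemize}
\item[(1)] Each $F^{\ge n}/F^{\ge n+1}$ is a direct sum of graded lattices of rank one.
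\item[(2)] Let $\fp$ be a prime of height one. Let $(a_\lambda)$ be a family in $\hR_\fp$ with $a_\lambda\equiv a_\mu\pmod\fp$ for all edges $\{\lambda,\mu\}$ with label $\fp$. Then the operator that acts by $a_\lambda$ in degree $\lambda$ preserves $F_\fp$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $F=\bV M$. Then $F^{\ge n}=\bV(M^{\ge n})$, so (O1) gives (1). Over $\hR_\fp$, the operator $\Omega$ splits $M$ into summands, each involving one weight or a pair of partners. By Lemma~\ref{lem:edge}, a summand splits into Verma modules unless its pair is an edge with label $\fp$. On such an edge, the operator in (2) is a polynomial in $\Omega$, because $c_\lambda-c_\mu$ is a uniformizer. This gives (2).

Conversely, let $F$ satisfy (1) and (2). We use induction on its rank. Since $F=\bigcap_\fp F_\fp$, condition (2) shows that $F$ is stable under the operator $\Omega$ that acts by $c_\lambda$ in degree $\lambda$. Let $\mu$ be a degree of $F$ of minimal height. By (1), there is an exact sequence of $\hR[\Omega]$-modules
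\begin{equation}\label{eq:ext}
0\to F'\to F\to\bV\Delta(\mu)\to0 ,
\end{equation}
where $F'$ again satisfies (1) and (2). By induction, $F'=\bV N$.

Take $n$ large and an exact sequence $0\to M'\to\sP\to\Delta(\mu)\to0$, where $\sP=\sP_n(\nu)$, $\bar\nu=\mu$, and $M'\in\cO^\Delta_{\hR}$. It suffices to lift $\bV\sP\to\bV\Delta(\mu)$ to $F$. Indeed, \eqref{eq:ext} is then the pushout of $\bV\sP$ along a map $\bV M'\to\bV N$. By Proposition~\ref{prop:ff}, this map comes from a morphism $M'\to N$. So $F$ is the image under $\bV$ of the corresponding pushout of $\sP$.

The obstruction to lifting lies in $\Ext^1_{\hR[\Omega]}(\bV\sP,\bV N)$. This group is the cokernel of $[\Omega,-]$ on the free module $\Hom_{\hR}(\bV\sP,\bV N)$. The kernel of $[\Omega,-]$ is a direct summand, by Proposition~\ref{prop:ff}. So the cokernel has projective dimension at most one, and its associated primes have height at most one. It is therefore enough to find a lift over $\hR_\fp$ for each prime $\fp$ of height one.

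Suppose that no edge with label $\fp$ joins $\mu$ to a degree of $F$. By (2), the degree $\mu$ part of $F_\fp$ is a direct summand, and \eqref{eq:ext} splits over $\hR_\fp$.

Otherwise there is exactly one such edge $\{\lambda,\mu\}$, and $\het\mu<\het\lambda\le n$. By (2), the part of $F_\fp$ in degrees $\lambda$ and $\mu$ is a direct summand. It is a module over
\[
Z=\hR_\fp[\Omega]/(\Omega-c_\lambda)(\Omega-c_\mu).
\]
By Lemma~\ref{lem:edge}, there is a nonsplit extension $J$ of $\Delta(\mu)$ by $\Delta(\lambda)$ over $\hR_\fp$. By Proposition~\ref{prop:ff}, the extension $\bV J$ is also nonsplit. Since $c_\lambda-c_\mu$ is a uniformizer, $\bV J$ is free of rank one over $Z$. Hence $\bV J\to\bV\Delta(\mu)$ lifts to $F_\fp$. By (O2), the map $\sP\to\Delta(\mu)$ lifts to $J$. Composing the two gives the required lift.
\end{proof}

\begin{corollary}\label{cor:Phi}
There is an equivalence $\Phi$ from the category $\cO^\Delta_{\hR}$ of $(G,\pi)$ to that of $(L,1)$, with $\bV\circ\Phi\cong\bV$. It preserves Verma multiplicities. Both $\Phi$ and its inverse preserve surjections.
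\end{corollary}

\begin{proof}
The conditions in Theorem~\ref{thm:image} do not depend on the datum, so $\Phi$ exists by Proposition~\ref{prop:ff}. Verma multiplicities are the ranks of the graded pieces. A morphism $M\to N$ is surjective exactly when it is surjective on all the subquotients in (O1). This can be read off from the lattices $(\bV M)^{\ge n}/(\bV M)^{\ge n+1}$ and $(\bV N)^{\ge n}/(\bV N)^{\ge n+1}$.
\end{proof}

\subsection{Passing to fibre algebras}
We now reduce objects modulo $\hbar$, without changing their names. Let $\mathbf D$ be the algebra whose modules are the $\hR_0$-linear $\bB_v$-modules with an action of $\su^\ge$ satisfying \eqref{eq:YD}, and with $z_\mu$ acting through $\hR_0$. It is finite over $\C[\cB]$. Its fibre at $g\in\cB_0$ is $D_{g,\zeta}$ for $(G,\pi)$, and $D_{g,1}$ for $(L,1)$.

Objects of $\cO_{\hR_0}$ are $\mathbf D$-modules, and $\rI(V)$ is the $\mathbf D$-module induced from the $\su^\ge$-module $V$. For $M,N\in\cO^\Delta_{\hR_0}$, set
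\[
\cH(M,N)=\Hom_{\mathbf D}(M,N).
\]
For $E\in\Rep B$, the comodule $N\otimes E$, with $\bB_v$ acting on $N$, again lies in $\cO^\Delta_{\hR_0}$, since $\C[B]$ is central in $\bB_v$. As in (C2), $\cH(M,N)$ is a rational $B$-module, and
\begin{equation}\label{eq:deeq}
(\cH(M,N)\otimes E)^B=\Hom(M,N\otimes E).
\end{equation}
For $M=\rI(V)$ this is clear from $\cH(M,N)=\Hom_{\su^\ge}(V,N)$, and the general case follows from a presentation. The action of $B$ respects composition. By \eqref{eq:YD}, it acts on the scalars $\C[\cB]$ through conjugation.

\begin{proposition}\label{prop:fibre}
For $M,N\in\cO^\Delta_{\hR}$ of the datum $(G,\pi)$, there are maps
\[
\mathrm{res}:\cH(M,N)\longrightarrow\cH(\Phi M,\Phi N)
\]
that respect composition and identities. For $u\in U_L$, they induce an isomorphism from the fibre of the left side at $su$ to the fibre of the right side at $u$.
\end{proposition}

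\begin{proof}
We first describe $\cH$ in terms of $\bV$, for either datum. Let $\gamma$ be a section of $\cB\to\Spec\hR_0$ that lies in $C\pi$. The ring $\C[C]$ acts on $\bigoplus_{\nu\in\Sigma}(\bT\otimes_\bB M)_\nu$, and it contains invertible elements of every degree in $\ell\Gamma$. So the fibre of this module at $\gamma$ is $\bV M$. This description has three consequences. A $\mathbf D$-linear map $f$ preserves weights modulo $\ell X$, so it induces a map $\bV f$. A scalar $a\in\C[\cB]$ induces $a(\gamma)$. Since $\Sigma$ is stable under $\ell X$, we have $\bV(N\otimes E)=\bV N\otimes E$ as $\hR_0$-modules.

We compute the grading on $\bV N\otimes E$. Let $\mathbf g$ be the tautological point of $\cB$. Its square lies in $B$, and acts on $N\otimes E$ by an endomorphism in $\cO_{\hR_0}$, being a composite of two half-braidings. Filter $E$ by weights. On the subquotient of $N\otimes E$ given by a weight with image $\mu\in\Lambda$, the element $\mathbf g^2$ acts by $z_{2\mu}^\ell$. These scalars are distinct for distinct $\mu$, and $\bV$ turns $\mathbf g^2$ into $1\otimes\gamma^2$. Therefore
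\[
\bV(N\otimes E)=\bV N\otimes E_\gamma
\]
as graded lattices. Here $E_\gamma$ is $\hR_0\otimes E$, graded so that the generalized eigenspace of $\gamma^2$ with eigenvalue $z_{2\mu}^\ell$ has degree $\ell\mu$.

Apply \eqref{eq:deeq} and Proposition~\ref{prop:ff} to the finite-dimensional submodules of $\C[B]$ under left translation. We obtain an isomorphism
\begin{equation}\label{eq:fun}
\cH(M,N)\cong\Hom_{\mathrm{gr}}\big(\bV M,\bV N\otimes\C[B]_\gamma\big),\qquad f\mapsto F_f,\quad F_f(h)=\bV(h\cdot f).
\end{equation}
On the right side, composition is pointwise and $B$ acts by right translation. A scalar $a$ becomes the function $h\mapsto a(h^{-1}\gamma h)$. Translating all functions by an element of $B(\hR_0)$, we may replace $\gamma$ in this description by any conjugate.

Let $\gamma$ and $\gamma_L$ be the sections for $(G,\pi)$ and $(L,1)$. By Lemma~\ref{lem:reg} and \eqref{eq:slice}, both $\gamma$ and $s\gamma_L$ meet $\cB_0$ in its open orbit. The orbit map of $\gamma$ is smooth along the closed fibre, and $\hR_0$ is complete. So the two sections are conjugate under $B(\hR_0)$, and we may assume that $\gamma=s\gamma_L$.

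Over the fraction field of $\hR_0$, an element $w$ of $U_L$ conjugates $e^{\ell\eta}$ to $\gamma_L$, and $w$ commutes with $s$. For any $B$-module $E$, the gradings of $E_\gamma$ and $E_{\gamma_L}$ are both obtained by applying $w$ to the weight decomposition under $T^\pi$. Hence they coincide.

Thus a function $F$ on $B$ belongs to the right side of \eqref{eq:fun} exactly when, for every $h\in B$, the function $h'\mapsto F(h'h)$ on $B_L$ belongs to the corresponding space for $L$. Since $\bV\Phi=\bV$, this says that
\[
\cH(M,N)=\Ind_{B_L}^B\cH(\Phi M,\Phi N).
\]
Let $\mathrm{res}$ be restriction of functions from $B$ to $B_L$. It respects composition, and it sends a scalar $a$ to the scalar $y\mapsto a(sy)$. By \eqref{eq:slice}, $\cH(M,N)$ is the $B$-equivariant sheaf on $\cB$ whose restriction to $s\cB_L$ is $\cH(\Phi M,\Phi N)$, and $\mathrm{res}$ is the restriction map. Taking fibres proves the proposition.
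\end{proof}

\begin{theorem}\label{thm:Jordan}
There is an integer $n$ such that $D_{su,\zeta}\cong\Mat_n(\U_v(L)_u)$ for all $u\in U_L$.
\end{theorem}

\begin{proof}
For either datum, let $St$ be the Weyl module of highest weight $(\ell-1)\rho$. At $q=v$ it is the Steinberg module, which is free of rank one over the positive part of $\su^\ge$. Set $\mathbf P(\lambda)=\rI(St\otimes\hR_\lambda)$. As a $\mathbf D$-module it is projective and depends only on $\lambda$ modulo $\ell X$. The sum of the $\mathbf P(\lambda)$ over representatives of $X/\ell X$ is the regular $\mathbf D$-module.

Let $\mathbf P$ be this sum for $(G,\pi)$, and set $\mathbf Q=\Phi\mathbf P$. Write $\mathbf D_L$, $St_L$ and $\mathbf P_L(\lambda)$ for the objects attached to $(L,1)$. By Proposition~\ref{prop:fibre} and Lemma~\ref{lem:untw}, it suffices to show that $\mathbf Q$ is a free $\mathbf D_L$-module.

We first show that $\mathbf Q$ is projective. Let $V_0\subset\mathbf Q$ be a generating subcomodule that is a finite sum of weight spaces. The comodule $St'=St_L\otimes\hR_{(\ell-1)\rho_L}$ has the trivial comodule as a quotient. So $N=\rI(V_0\otimes St')$ surjects onto $\mathbf Q$, and $N$ is projective over $\mathbf D_L$. By Corollary~\ref{cor:Phi}, the map $\Phi^{-1}N\to\mathbf P$ is surjective. It has a section in $\cH(\mathbf P,\Phi^{-1}N)$, since $\mathbf P$ is free. Applying $\mathrm{res}$, we get a $\mathbf D_L$-linear section of $N\to\mathbf Q$.

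Up to a shift, the character of $St$ on $T^\pi$ is the product of $1+e^\beta+\dots+e^{(\ell-1)\beta}$ over the weights $\beta$ of $\fn$, with multiplicity. As $\fn_L\subset\fn$, this is the character of $St_L$ times an element of $\Z[\Lambda]$ with nonnegative coefficients. The map $P/\ell P\to\Lambda/\ell\Lambda$ is surjective with fibres of equal size. So $\mathbf Q$ has the same Verma multiplicities as a sum $\mathbf Q'$ of objects $\mathbf P_L(\lambda)$ in which all classes of $\lambda$ modulo $\ell\Lambda$ occur equally often. This $\mathbf Q'$ is free over $\mathbf D_L$.

Both $\mathbf Q$ and $\mathbf Q'$ are $\Lambda$-graded projective $\mathbf D_L$-modules. Their fibres at $1\in U_L$ are graded projective $\su(L)$-modules with the same character. These fibres are isomorphic, because the matrix of baby Verma multiplicities in graded projective covers is unitriangular; cf.\ \cite[\S4]{AJS94}. The ring $\C[\cB_L]$ is graded, its degree zero part is the local ring $\hR_0$, and its other degrees have negative height. By the graded Nakayama lemma, the isomorphism of fibres lifts to $\mathbf Q\cong\mathbf Q'$.
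\end{proof}

\section{Simple modules}\label{sec:simple}

We keep the assumption that $\ell$ is very good.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $x\in\X$, let $\sigma_x=s\circ\Ad u$ be the Jordan decomposition, and set $L=G^s$ and $d=(\dim\fk-\dim L)/2$. Then $\Ui_{v,x}\cong\Mat_{\ell^d}(\U_v(L)_u)$ if $d\ge0$, and $\U_v(L)_u\cong\Mat_{\ell^{-d}}(\Ui_{v,x})$ if $d\le0$.
\end{theorem}

\begin{proof}
Conjugate $g_x$ to an element $s'u'$ in Jordan form, with $s'\in T^\pi\pi$, $L'=G^{s'}$ and $u'\in U_{L'}$. By Theorems~\ref{thm:model} and~\ref{thm:Jordan},
\[
\Ui_{v,x}\approx D_{s'u',\zeta}\approx\U_v(L')_{u'} .
\]
This holds for every choice of $u'$ in its $L'$-conjugacy class. So $\U_v(L')_{u'}$ depends only on that class, up to isomorphism.

By Proposition~\ref{prop:mon}, $\Ad\omega(g_x)=\sigma_x^{-1}$. The automorphism $\omega$ preserves the invariant form, and $u^{-1}$ is conjugate to $u$ in $L$. Hence $(L',u')$ is isomorphic to $(L,u)$, compatibly with the forms, and $\Ui_{v,x}\approx\U_v(L)_u$. The two algebras have dimensions $\ell^{\dim\fk}$ and $\ell^{\dim L}$, so the constant of similarity is $\ell^{\pm d}$. Finally, $d$ is an integer because $\rank L=\rank\fk$.
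\end{proof}

\subsection{Consequences}

\begin{corollary}
Suppose that $\sigma_x$ is semisimple. Then $d\ge0$ and $\Ui_{v,x}\cong\Mat_{\ell^d}(\su(L))$. There are $\ell^{\rank\fk}$ simple $\Ui_{v,x}$-modules, indexed by $\lambda\in\Lambda/\ell\Lambda$. The one indexed by $\lambda$ has $\ell^d$ times the dimension of the simple $\su(L)$-module of highest weight $\lambda$.
\end{corollary}

\begin{proof}
Here $u=1$. Since $\su(L)$ has a one-dimensional module, $d$ cannot be negative.
\end{proof}

At the base point of $\X$ we have $\sigma_x=\theta$. So the small iquantum group of \cite{SZ26} is isomorphic to $\su(G^\theta)$ as an algebra. The characters of a Hopf algebra are permuted transitively by algebra automorphisms, so the isomorphism can be chosen to preserve the counits. The two algebras thus have the same cohomology ring, which for suitable $\ell$ was computed by Ginzburg and Kumar \cite{GK93}.

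The twisted class of $\varphi(x)$ has dimension $\dim\g-\dim L+\dim(L\cdot u)$. So the exponent in \cite[Conjecture 7.6]{SZ26} is $d+\frac12\dim(L\cdot u)$. By Theorem~\ref{thm:main}, that conjecture holds at $x$ if and only if the De Concini-Kac-Procesi conjecture holds for the unipotent class of $u$ in $L$. For the latter, see \cite{Se21}.

\begin{example}
Let $(\g,\fk)=(\mathfrak{sl}_n,\mathfrak{so}_n)$, with $\ell$ odd and prime to $n$. Then $\Ui$ is the algebra $U'_q(\mathfrak{so}_n)$ of \cite{IK00,We20}, and $\varphi$ identifies $\X$ with the lower unitriangular matrices $A$. We have $\sigma_x^2=\Ad({}^tA^{-1}A)$. Let $a$ and $b$ be the multiplicities of the eigenvalues $1$ and $-1$ of ${}^tA^{-1}A$. Let $c_1,\dots,c_k$ be the multiplicities of the other eigenvalues, one from each pair $\xi^{\pm1}$. Then
\[
\operatorname{Lie}L=\mathfrak{so}_a\oplus\mathfrak{sp}_b\oplus\mathfrak{gl}_{c_1}\oplus\dots\oplus\mathfrak{gl}_{c_k}.
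\]
So the simple $U'_v(\mathfrak{so}_n)$-modules are governed by orthogonal, symplectic and general linear quantum groups.

For $n=3$, let $a_1,a_2,a_3$ be the entries of $A$ below the diagonal, and set $\kappa=a_1^2+a_2^2+a_3^2-a_1a_2a_3$. If $\kappa\ne0,4$, there are $\ell$ simple modules, each of dimension $\ell$. On the surfaces $\kappa=0$ and $\kappa=4$, the Lie algebra of $L$ is $\mathfrak{so}_3$ and $\mathfrak{sp}_2$, respectively. Over each smooth point of these surfaces there are $(\ell+1)/2$ simple modules, each of dimension $\ell$. Over each of their five singular points there is one simple module of each dimension $1,\dots,\ell$.
\end{example}

\end{document}
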